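\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\renewcommand{\th}{\theta}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
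\newcommand{\calr}{\mathcal{R}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\we}{\wedge}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Fractional Sobolev mappings and the Rumin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a locally bounded mapping of the Heisenberg group $\H_n$ induces a chain mapping from the smooth Rumin complex to the distributional one as soon as it lies in $W^{1-1/\nu,\nu}$, where $\nu=2n+2$. This extends a theorem of Kleiner, M\"uller and Xie on $W^{1,p}$-mappings, $p>\nu$, to mappings which may be nowhere differentiable, including all H\"older mappings with exponent greater than $\frac{2n+1}{2n+2}$. The result is optimal: in each degree we find the exact range of spaces $W^{s,p}$ on which pullback can be defined, endpoints included.

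The existence statement also holds for the differential ideal $\J^*$ on general Carnot groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the regularity needed to pull back differential forms by a mapping between Carnot groups. Kleiner, M\"uller and Xie studied pullback by the Pansu differential in \cite{KMX1}. In \cite{KMXR} they proved that it commutes with the differential on a certain ideal of forms, and on the Rumin complex of the Heisenberg group, provided the mapping is in $W^{1,p}$ with $p$ larger than the homogeneous dimension. Their approximation theorem \cite{KMXA} allows $p$ to equal the homogeneous dimension. Subsequent work treats other complexes \cite{KMXS,LBT} and quasiconformal invariants \cite{PT}, always for mappings which have a Pansu differential almost everywhere. Here we dispense with differentiability, and for Heisenberg groups we determine how much regularity is needed.

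Let $G$ be a Carnot group with Lie algebra $\oplus_jV_j$, dimension $N$, homogeneous dimension $\nu\geq2$, dilations $\de_r$, and a left invariant homogeneous distance $\dist$. Let $\I^*$ be the differential ideal generated by the $1$-forms annihilating $V_1$, and let $\J^*$ consist of the forms whose product with every element of $\I^*$ is zero. Primes refer to a second Carnot group $G'$.

Let $U\subset G$ be open and $f:U\to G'$ be measurable and locally bounded. For $0<s<1$ and $1\leq p<\infty$, the space $W^{s,p}$ is defined by the finiteness of
$$
[f]_{s,p}^p=\iint\frac{\dist(f(u),f(v))^p}{\dist(u,v)^{\nu+sp}}\,du\,dv\,.
$$
We let $W^{s,\infty}=C^s$ be the H\"older space, with seminorm $[f]_{s,\infty}$. The space $W^{1,p}$ and the Pansu pullback $f_P^*$ are as in \cite{KMXA}, and $[f]_{1,p}$ is the $L^p$ norm of the horizontal derivative. We write $f_\eps$ for the center of mass mollification of $f$, which is recalled in Section~\ref{sec_j}.

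We begin with general Carnot groups.

\begin{theorem}\label{thm_j}
Suppose $\nu-N=\nu'-N'$, and let $f:U\to G'$ be a locally bounded $W^{1-1/\nu,\nu}_{\loc}$-mapping. For every $\om\in\J^kG'$ with $k<N$, the limits
$$
f^*\om=\lim_{\eps\to0}f_\eps^*\om\,,\qquad f^*d\om=\lim_{\eps\to0}f_\eps^*d\om
$$
exist as distributions, and $df^*\om=f^*d\om$. If $f\in W^{1,\nu}_{\loc}$, they are the Pansu pullbacks.
\end{theorem}

The condition $\nu-N=\nu'-N'$ holds whenever the pullbacks in \cite[Theorem 1.2]{KMXR}, the corresponding statement for $\J^*$, are not identically zero. The regularity assumption holds for locally bounded $W^{1,p}_{\loc}$-mappings with $p\geq\nu-1$, $p>1$, and for $C^\al$-mappings with $\al>1-1/\nu$.

Now let $G=G'=\H_n$, so $N=2n+1$ and $\nu=2n+2$. The Rumin complex \cite{Rumin} is given by $\calr^k=\Om^k/\I^k$ for $k\leq n$ and $\calr^k=\J^k$ for $k>n$. We always represent classes in $\calr^n$ by forms whose exterior derivative lies in $\J^{n+1}$; then all the Rumin differentials are induced by $d$. As in \cite{KMXR}, $\calr^k_{\cald'}U$ is the space of continuous functionals on $\calr^{N-k}_cU$, with the differential defined by duality. We set
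\begin{equation}\label{eqn_def}
\langle f^*\om,\eta\rangle=\lim_{\eps\to0}\int_Uf_\eps^*\om\we\eta\,,\qquad \om\in\calr^k\H_n\,,\quad\eta\in\calr_c^{N-k}U\,,
\end{equation}
whenever the limit exists and is independent of the representatives.

\begin{theorem}\label{thm_rumin}
Let $U\subset\H_n$ be open, and let $f:U\to\H_n$ be a locally bounded $W^{1-1/\nu,\nu}_{\loc}$-mapping. Then \eqref{eqn_def} defines a chain mapping
$$
f^*:\calr^*\H_n\longrightarrow\calr^*_{\cald'}U
$$
with the following properties.
\begin{enumerate}
\item It commutes with restriction to open subsets of $U$, it does not depend on the mollifier, and $(\Phi\circ f\circ\Psi)^*=\Psi^*f^*\Phi^*$ for smooth contact diffeomorphisms $\Phi:\H_n\to\H_n$ and $\Psi:\tilde U\to U$.
\item If $f\in W^{1,\nu}_{\loc}$, then $f^*=f_P^*$. If $f\in W^{1,\nu-1}_{\loc}$, this holds in degrees at most $2n$.
\item Suppose that $f_j\to f$ almost everywhere, that the $f_j$ are locally uniformly bounded, and that the integrands defining $[f_j]_{1-1/\nu,\nu}$ are locally equi-integrable. Then $f_j^*\om\to f^*\om$ as distributions, for every $\om$.
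\end{enumerate}
\end{theorem}

By (2), this contains the chain mapping theorem of \cite{KMXR}. By (1) and Darboux's theorem, it applies to continuous mappings of the same regularity between contact manifolds of equal dimension.

Our next result gives the exact range of exponents in each degree. Let $w_k=k$ for $k\leq n$ and $w_k=k+1$ for $k>n$. For $2\leq k\leq2n+1$ put $\si_k=w_{k-1}/w_k$, and call $(s,p)$ {\bf $k$-admissible} if
$$
s>\si_k\ \text{ and }\ sp\geq w_{k-1}\,,\qquad\text{or}\qquad(s,p)=(\si_k,w_k)\,.
$$
By convention every pair is $1$-admissible and $(2n+2)$-admissible.

\begin{theorem}\label{thm_sharp}
Let $0<s\leq1$, $1\leq p\leq\infty$, $(s,p)\neq(1,1)$, and $1\leq k\leq 2n+1$.
\begin{enumerate}
\item If $(s,p)$ is $k$-admissible and $(k+1)$-admissible, then for every locally bounded $f\in W^{s,p}_{\loc}(U;\H_n)$, formula \eqref{eqn_def} defines $f^*:\calr^k\H_n\to\calr^k_{\cald'}U$, and Theorem~\ref{thm_rumin}(1) holds.
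\item Suppose $(s,p)$ is not $k$-admissible, and let $1-1/\nu<\be<1$. Then there are $\om\in\calr^{k-1}\H_n$ and a bounded continuous $f\in W^{s,p}(\H_n;\H_n)$ with the following properties. On $\H_n\setminus\{0\}$ the mapping $f$ is locally in $C^\be\cap W^{1,\nu-1}$, so that $f^*\om=f_P^*\om$ and $f^*d\om=df_P^*\om$ are defined there; but neither of them is the restriction of an element of $\calr^*_{\cald'}\H_n$.
\end{enumerate}
\end{theorem}

Since (2) concerns the Pansu pullback itself, it rules out every local extension of Pansu pullback compatible with $d$, not just the one given by \eqref{eqn_def}. Thus locally bounded $W^{s,p}$-mappings act on the whole Rumin complex if and only if
$$
s>1-\tfrac1\nu\ \text{ and }\ sp\geq\nu-1\,,\qquad\text{or}\qquad(s,p)=\big(1-\tfrac1\nu,\nu\big)\,.
$$
Taking $p=\infty$ gives the H\"older thresholds.

\begin{corollary}
Pullback of Rumin $k$-forms is defined for all $C^\al$-mappings of $\H_n$ if and only if
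$$
\al>\begin{cases}
\frac k{k+1}\,,&1\leq k<n\,,\\[2pt]
\max\{\frac{n-1}n,\frac n{n+2}\}\,,&k=n\,,\\[2pt]
\frac{k+1}{k+2}\,,&n<k\leq2n\,,\\[2pt]
\frac{2n+1}{2n+2}\,,&k=2n+1\,.
\end{cases}
$$
\end{corollary}

The model for these results is the theorem of Brezis and Nguyen \cite{BN} that $W^{1-1/N,N}$ is the optimal space for the Jacobian in $\R^N$; see also Z\"ust \cite{Zust}. For H\"older mappings from \emph{Euclidean} domains to Carnot groups, see \cite{BKP,HMS}. The Euclidean theory does not yield our results, because in coordinates even a Lipschitz mapping of $\H_n$ is in general only $\frac12$-H\"older.

The existence proofs combine the extension and Stokes argument of \cite{BN} with the mollification and weight counting of \cite{KMX1,KMXA}. Most of the work goes into Theorem~\ref{thm_sharp}(2). The counterexamples in \cite{BN} use sums of oscillating functions, and mappings into $\H_n$ cannot be added. Moreover, for odd $n$ the Pansu differential has nonnegative determinant, so a Lipschitz mapping which is constant outside a ball has zero Jacobian. We therefore build the basic oscillation from contact branched covers, and iterate using the nested ball scheme of Wenger and Young \cite{WY}. We do not address the optimality of Theorem~\ref{thm_j} for other Carnot groups.

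\section{Mollification and the differential ideal $\J$}\label{sec_j}

In this section we prove a general convergence result and deduce Theorem~\ref{thm_j}. Throughout, $f:U\to G'$ is measurable and locally bounded.

Fix graded bases of the two Lie algebras. A basis covector dual to a vector in $V_j$ has {\bf weight} $j$, and weights add under wedge products. (The sign is opposite to that in \cite{KMXR}.) We write $\wt\om\geq w$ if $\om$ is a combination, with smooth coefficients, of left invariant monomials of weight at least $w$.

\subsection*{Mollification}
Let $m_0$ be the step of $G'$. The center of mass of a compactly supported probability measure $\mu$ on $G'$ is the unique $c$ with $\int\log(c^{-1}v)\,d\mu(v)=0$, see \cite{KMXA}. It commutes with left translations and dilations. Solving the equation layer by layer with the Baker--Campbell--Hausdorff formula shows that $\log c$ is a polynomial in the moments $\int P\,d\mu$, where $P$ ranges over the monomials on $G'$ of homogeneous degree at most $m_0$.

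Fix a smooth symmetric probability density $\varphi$ with compact support in the open unit ball of $G$. Let $f_\eps(u)=F(u,\eps)$ be the center of mass of the image of $\varphi(v)\,dv$ under $v\mapsto f(u\,\de_\eps v)$, and let
$$
o(u,\eps)=\Big(\frac1{|B(u,\eps)|^2}\iint_{B(u,\eps)^2}\dist(f(v),f(v'))^{m_0}\,dv\,dv'\Big)^{1/m_0}.
$$

\begin{lemma}\label{lem_moll}
The mapping $F$ is smooth. With $o=o(u,\eps)$, the mean of $\dist(f,f_\eps(u))$ over $B(u,\eps)$ is at most $Co$. If $\th'$ is a basis covector of weight $i$ and $X\in V_j$ is a basis vector, then at $(u,\eps)$
\begin{equation}\label{eqn_deriv}
|f_\eps^*\th'(X)|\leq Co^i\eps^{-j}\,,\qquad|F^*\th'(\partial_\eps)|\leq Co^i\eps^{-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
The moments $\int P(f(v))\,\eps^{-\nu}\varphi(\de_{1/\eps}(u^{-1}v))\,dv$ are smooth in $(u,\eps)$, hence so is $F$. If $o=0$, then $f$ is essentially constant on the ball and $F$ is constant near $(u,\eps)$. Otherwise, translating and dilating in both groups, we may assume that $u=e$, $\eps=o=1$, and that $\dist(f,e)^{m_0}$ has mean at most $1$ on the unit ball. Then the moments and their first derivatives at $(e,1)$ are bounded independently of $f$, and so is the $1$-jet of $F$.
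\end{proof}

For a compact set $K\subset U$ and small $\eps$ put
$$
e_{m,\ell}(\eps)=\eps^{-\ell}\int_Ko(u,\eps)^m\,du\,,\qquad E_{m,\ell}(\eps)=\int_0^\eps e_{m,\ell}(r)\,\frac{dr}r\,.
$$
We say that $f$ has {\bf type $(m,\ell)$} if $E_{m,\ell}(\eps)<\infty$ for every $K$ and small $\eps$. In this case $e_{m,\ell}(\eps)\leq CE_{m,\ell}(2\eps)\to0$, since $o(u,\eps)\leq Co(u,r)$ for $\eps\leq r\leq2\eps$.

We will use the fact that, for $p>1$, a mapping is in $W^{1,p}_{\loc}$ if and only if locally there is $h\in L^p$ with
\begin{equation}\label{eqn_hajlasz}
\dist(f(u),f(v))\leq\dist(u,v)\,(h(u)+h(v))
\end{equation}
for $u,v$ outside a null set \cite[Chapter 10]{HKST}.

\begin{lemma}\label{lem_types}
Let $0<\ell<m$.
\begin{enumerate}
\item If $m\geq m_0$ and $f\in W^{\ell/m,m}_{\loc}$, then $f$ has type $(m,\ell)$. In fact
$$
E_{m,\ell}(\eps)\leq C\iint_{\dist(v,v')\leq2\eps}\frac{\dist(f(v),f(v'))^m}{\dist(v,v')^{\nu+\ell}}\,dv\,dv'\,,
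$$
where $v,v'$ range over the $\eps$-neighborhood of $K$.
\item If $0\leq m'\leq m$ and $a:=\ell m'/m-\ell'>0$, then $E_{m',\ell'}(\eps)\leq C\eps^a(1+E_{m,\ell}(\eps))$.
\item If $f\in W^{s,p}_{\loc}$ with $s>\ell/m$, $sp\geq\ell$ and $(s,p)\neq(1,1)$, then $f\in W^{\ell/m,m}_{\loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By Jensen's inequality and Fubini's theorem,
$$
e_{m,\ell}(r)\leq Cr^{-\nu-\ell}\iint_{\dist(v,v')\leq2r}\dist(f(v),f(v'))^m\,dv\,dv'\,.
$$
Now integrate in $r$.

(2). H\"older's inequality gives $e_{m',\ell'}(r)\leq Cr^ae_{m,\ell}(r)^{m'/m}\leq Cr^a(1+e_{m,\ell}(r))$.

(3). If $s<1$ and $p\geq m$, use H\"older's inequality. If $s<1$ and $p<m$, use $\dist(f(u),f(v))^m\leq C\dist(f(u),f(v))^p$ and $sp\geq\ell$. If $s=1$, then by \eqref{eqn_hajlasz} and boundedness the double integral is locally at most
$$
C\int\!\!\int_0^\infty\min\{1,rh(u)\}^m\,r^{-\ell-1}\,dr\,du=C'\int h^\ell<\infty\,.\qedhere
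$$
\end{proof}

In particular, if $m_0\leq\nu$, then
\begin{equation}\label{eqn_alltypes}
f\in W^{1-1/\nu,\nu}_{\loc}\ \Longrightarrow\ f\text{ has type }(m,\ell)\text{ whenever }0\leq m\leq\nu,\ \ell\leq m-1\,.
\end{equation}

\subsection*{Convergence of pullbacks}
Call a pair $(\ga,\zeta)\in\Om^*G'\times\Om^*_cU$ {\bf negligible} if one of the forms is zero, or if $\wt\ga\geq m$ and $\wt\zeta\geq\nu-\ell$ for some type $(m,\ell)$ of $f$.

\begin{proposition}\label{prop_conv}
Let $\om\in\Om^kG'$ and $\eta\in\Om^{N-k}_cU$.
\begin{enumerate}
\item If $(\om,\eta)$ is negligible, then $\int f_\eps^*\om\we\eta\to0$.
\item If $(d\om,\eta)$ and $(\om,d\eta)$ are negligible, with types $(m,\ell)$ and $(m',\ell')$, then $\int f_\eps^*\om\we\eta$ converges. It differs from its limit by at most $C\|\eta\|_{C^1}(E_{m,\ell}(\eps)+E_{m',\ell'}(\eps))$, where $K$ contains the support of $\eta$ and $C$ depends on $f$ only through a local bound.
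\item In (2), the limit is unchanged if $f_\eps$ is replaced by smooth mappings $h_\eps$ such that, with $o=o(u,C\eps)$, we have $\dist(h_\eps(u),f_\eps(u))\leq Co$ and $h_\eps$ satisfies the first estimate in \eqref{eqn_deriv}.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\wt\ga\geq m$ and $\wt\zeta\geq\nu-\ell$, and expand both forms in monomials. To evaluate the top degree form $f_\eps^*\ga\we\zeta$ or $F^*\ga\we\zeta$, we evaluate the first factor on basis vectors of total weight at most $\ell$, together with $\partial_\eps$ in the second case. As $o$ and $F$ are locally bounded, \eqref{eqn_deriv} gives, for $\eps\leq 1$,
\begin{equation}\label{eqn_pointwise}
|f_\eps^*\ga\we\zeta|\leq C|\zeta|\,o^m\eps^{-\ell}\,,\qquad|F^*\ga\we\zeta|\leq C|\zeta|\,o^m\eps^{-\ell-1}\,,
\end{equation}
in total degree $N$ and $N+1$ respectively. The first bound proves (1). The second proves (2), since by Stokes' theorem
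$$
\int_U(f_\eps^*\om-f_{\eps'}^*\om)\we\eta=\pm\int_{U\times[\eps',\eps]}F^*d\om\we\eta+(-1)^kF^*\om\we d\eta\,.
$$

For (3), let $H(u,\tau)=f_\eps(u)\exp\big(\tau\log(f_\eps(u)^{-1}h_\eps(u))\big)$ for $0\leq\tau\leq1$. This construction commutes with translations and dilations. After normalizing as in Lemma~\ref{lem_moll}, the $1$-jets of $f_\eps$ and $h_\eps$ at $u$ are bounded, hence so is that of $H$. Therefore $H$ satisfies \eqref{eqn_deriv} with $\eps^{-1}\partial_\tau$ in place of $\partial_\eps$. Stokes' theorem on $U\times[0,1]$ bounds $|\int(h_\eps^*\om-f_\eps^*\om)\we\eta|$ by $C(e_{m,\ell}+e_{m',\ell'})(C\eps)$, which tends to $0$.
\end{proof}

To identify the limit we use the approximation theorem \cite[Theorem 1.3]{KMXA}. For locally bounded $f$ it gives the following. If $f\in W^{1,p}_{\loc}$, $\frac1p\leq\frac1{m_0}+\frac1\nu$, the monomials occurring in $\om$ have weight at most $p$, and $\wt\om+\wt\eta\geq\nu$, then
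\begin{equation}\label{eqn_kmx}
\int_Uf_\eps^*\om\we\eta\longrightarrow\int_Uf_P^*\om\we\eta\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_j}]
We have $m_0\leq\nu'-N'+1\leq\nu$, so \eqref{eqn_alltypes} applies. Every monomial of a form in $\J^kG'$ contains all basis covectors of weight at least $2$, and therefore has weight $m:=\nu'-N'+k=\nu-N+k\leq\nu-1$. Likewise the monomials of $d\om$ have weight $m+1$. Any $\eta\in\Om_c^{N-k}U$ satisfies $\wt\eta\geq N-k=\nu-m$ and $\wt d\eta\geq\nu-(m-1)$. Hence $(d\om,\eta)$ and $(\om,d\eta)$ are negligible, and $f_\eps^*\om$ converges as a distribution. Consequently $f_\eps^*d\om=df_\eps^*\om\to df^*\om$. The last assertion follows from \eqref{eqn_kmx}.
\end{proof}

\section{Pullback and the Rumin complex}\label{sec_rumin}

In this section we prove Theorem~\ref{thm_rumin} and Theorem~\ref{thm_sharp}(1). From now on $G=G'=\H_n$, and $\th$ is the left invariant contact form. Note that $w_k+w_{N-k}=\nu$. The representatives allowed in \eqref{eqn_def} form the subcomplex
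$$
\A^k=\{\om\in\Om^k\mid\wt\om\geq w_k\,,\ \wt d\om\geq w_{k+1}\}\,.
$$
Indeed, a $k$-form has weight at least $k+1$ if and only if it is a multiple of $\th$. So $\A^k=\Om^k$ for $k<n$, $\A^k=\J^k$ for $k>n$, and $\A^n=\{\om\mid d\om\in\J^{n+1}\}$.

\begin{lemma}\label{lem_kernel}
The chain mapping $\A^*\to\calr^*$ has, in each degree, a right inverse which is a differential operator. Every element of its kernel in degree $k$ has the form $\al+d\al'$ with $\wt\al\geq w_{k+1}$ and $\wt\al'\geq w_k$. If the element has compact support, then $\al,\al'$ may be taken with compact support.
\end{lemma}

\begin{proof}
Multiplication by $d\th$ is an isomorphism $\La^{n-1}V_1^*\to\La^{n+1}V_1^*$. Hence for every $n$-form $\om$ there is a unique form $\th\we a$ with $\om+\th\we a\in\A^n$, and it depends linearly and pointwise on $d\om$ \cite{Rumin}. This gives the right inverse for $k=n$; the other degrees are clear. The kernel is zero for $k>n$. For $k\leq n$, an element of $\I^k$ can be written as $\th\we a+d(\th\we a')$, with compactly supported $a,a'$ if it has compact support. This has the required form when $k<n$. When $k=n$, membership in $\A^n$ forces $\th\we a=0$ by uniqueness.
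\end{proof}

\begin{lemma}\label{lem_degree}
Suppose $f$ has type $(w_j,w_{j-1})$ for each $j\in\{k,k+1\}$ with $1\leq j\leq N$. Then \eqref{eqn_def} defines $f^*:\calr^k\H_n\to\calr^k_{\cald'}U$, and Theorem~\ref{thm_rumin}(1) holds in degree $k$.
\end{lemma}

\begin{proof}
Let $\om\in\A^k\H_n$ and $\eta\in\A_c^{N-k}U$. Then $\wt\eta\geq\nu-w_k$ and $\wt d\eta\geq\nu-w_{k-1}$. Also $d\eta=0$ if $k=0$, and $d\om=0$ if $k=N$. So $(d\om,\eta)$ and $(\om,d\eta)$ are negligible. By Proposition~\ref{prop_conv}(2) the limit exists and is a distribution in $\eta$.

If $\om=\al+d\al'$ as in Lemma~\ref{lem_kernel}, then $(\al,\eta)$ and $(\al',d\eta)$ are negligible. If instead $\eta=\al+d\al'$, then $(\om,\al)$ and $(d\om,\al')$ are negligible. In both cases the limit vanishes, by integration by parts and Proposition~\ref{prop_conv}(1). Thus \eqref{eqn_def} is well defined, and it is clearly local.

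Let $\tilde f=\Phi\circ f\circ\Psi$ and $h_\eps=\Phi^{-1}\circ\tilde f_\eps\circ\Psi^{-1}$, where $\tilde f_\eps$ may be formed with a different mollifier. Contact diffeomorphisms are locally bilipschitz, so the oscillation of $\tilde f$ at $(\Psi^{-1}u,\eps)$ is at most $Co$, where $o=o(u,C\eps)$. By Lemma~\ref{lem_moll}, both $h_\eps(u)$ and $f_\eps(u)$ have mean distance at most $Co$ from $f$ on $B(u,\eps/C)$, so they are within $Co$ of each other. Since $\Phi$ and $\Psi$ preserve the horizontal bundle, and $o$ and $\eps$ are bounded, the first estimate in \eqref{eqn_deriv} passes from $\tilde f_\eps$ to $h_\eps$. Proposition~\ref{prop_conv}(3) now gives naturality and independence of the mollifier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rumin}]
By \eqref{eqn_alltypes}, Lemma~\ref{lem_degree} applies in every degree. Letting $\eps\to0$ in
$$
\int f_\eps^*d\om\we\eta=(-1)^{k+1}\int f_\eps^*\om\we d\eta\,,\qquad\om\in\A^k\H_n\,,\quad\eta\in\A^{N-k-1}_cU\,,
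$$
shows that $f^*$ is a chain mapping. Part (2) follows from \eqref{eqn_kmx}, since monomials of degree at most $2n$ have weight at most $\nu-1$. In (3), the mollifications $(f_j)_\eps$ converge to $f_\eps$ in $C^1_{\loc}$ for fixed $\eps$. The convergence in \eqref{eqn_def} is uniform in $j$, by Proposition~\ref{prop_conv}(2) and Lemma~\ref{lem_types}(1),(2). So the two limits may be interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}(1)]
By Lemma~\ref{lem_types}, $j$-admissibility gives type $(w_j,w_{j-1})$ for $2\leq j\leq N$, and type $(w_2,1)$ implies type $(1,0)$. Now apply Lemma~\ref{lem_degree}.
\end{proof}

\section{Branched covers and folding}\label{sec_fold}

In this section we construct the two mappings from which the counterexamples will be assembled. We first use contact branched covers to split a ball into about $\rho^{-\nu}$ balls of radius $\rho$, and then iterate.

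We use coordinates $(x,y,z)\in\R^n\times\R^n\times\R$ in which
$$
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+y\cdot x')\,,\qquad\th=dz-y\cdot dx\,,
$$
and we put $t=z-\frac12x\cdot y$. Let $\dist$ be given by the Kor\'anyi norm $((|x|^2+|y|^2)^2+16t^2)^{1/4}$. Let $B_r$ be the closed ball of radius $r$ about $0$, and $B=B_1$. A {\bf similarity} is a dilation followed by a left translation. From now on contactomorphisms and contact embeddings are smooth and preserve the coorientation.

The Cayley transform identifies $S=\H_n\cup\{\infty\}$ with the standard contact sphere in $\C\times\C^n\ni(Z_0,Z')$, see \cite{KR}. The subsphere $\La_0=\{Z_0=0\}$ corresponds to $\{t=0,\ |x|^2+|y|^2=1\}$. We give $S$ a Carnot--Carath\'eodory metric. Similarities extend to contactomorphisms of $S$. The inversion $\iota(Z_0,Z')=(-Z_0,Z')$ is a contact involution which exchanges $B$ and $S\setminus\inte B$, and $\iota\de_r=\de_{1/r}\iota$.

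A {\bf star} is a left translate of a nonempty compact set $K\subset\H_n$ such that $\de_rK\subset\inte K$ for $0\leq r<1$. A {\bf disc} is the image of a star under a contactomorphism of $S$. If $K$ is a star, then $\widehat K:=S\setminus\inte K$ is a disc, as one sees by translating and applying $\iota$. The next lemma is a version of the contact disc theorem \cite[Section 2.6]{Geiges}.

\begin{lemma}\label{lem_disc}
Let $M\subset S$ be open and connected, and let $K_1,\ldots,K_J$ be discs. Let $\phi_i,\psi_i$ be contact embeddings of a neighborhood of $K_i$ into $M$. Suppose that the $\phi_i(K_i)$ are pairwise disjoint, and likewise the $\psi_i(K_i)$. Then there is a contactomorphism $\Psi$, compactly supported in $M$, with $\Psi\phi_i=\psi_i$ near $K_i$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that the $K_i$ are stars centered at $0$, and enlarge them slightly. Since contact Hamiltonians can be cut off, it suffices to join the two families by a smooth path of families of contact embeddings into $M$ with disjoint images. Compactly supported contact isotopies of $M$ act transitively on $J$-tuples of distinct points, so we may assume $\phi_i(0)=\psi_i(0)\neq\infty$. After translating this point to $0$, the path $\de_{1/r}\phi_i\de_r$ extends smoothly to $r=0$ near the origin, where it is a graded automorphism preserving the coorientation. The same holds for $\psi_i$, and such automorphisms form a connected group. This joins the germs of $\phi_i$ and $\psi_i$ at $0$. Precomposing these paths with one sufficiently small dilation $\de_a$ makes them defined on $K_i$, with disjoint images in $M$. Finally, $\phi_i\de_r$ and $\psi_i\de_r$, $a\leq r\leq1$, join their endpoints to $\phi_i$ and $\psi_i$.
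\end{proof}

\subsection*{Splitting a ball}

\begin{definition}
For stars $K,K_1,\ldots,K_J$ we write $K\prec(K_1,\ldots,K_J)$ if there are a Lipschitz mapping $F:S\to S$ and contactomorphisms $\phi_i$ of $S$ such that:
\begin{itemize}
\item the sets $K,\phi_1(\widehat K_1),\ldots,\phi_J(\widehat K_J)$ are pairwise disjoint;
\item $F=\id$ near $K$, and $F\phi_i=\id$ near $\widehat K_i$;
\item $F^{-1}(\infty)=\{\phi_1(\infty),\ldots,\phi_J(\infty)\}$.
\end{itemize}
\end{definition}

If $K\subset\inte K_1$, then $K\prec(K_1)$. The relation is invariant under similarities. It is also transitive: if $K_1\prec(L_1,\ldots,L_M)$ by means of $F_1$, then replacing $F$ by $F_1\phi_1^{-1}$ on $\phi_1(\widehat K_1)$ shows that $K\prec(L_1,\ldots,L_M,K_2,\ldots,K_J)$.

A {\bf box} is a set $I_1\times\dots\times I_n\times[-b,b]^n\times I_0$, where the $I_j$ are nondegenerate compact intervals and $b>0$. Boxes are stars, since translations in $x$ and $z$ are left translations.

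\begin{lemma}\label{lem_cut}
Let $(\bar x,\bar y,\bar z)$ be an interior point of a box $Q$, where $\bar y$ has at most one nonzero entry, and let
$$
Q_\pm=Q\cap\{\pm(z-\bar z-\bar y\cdot(x-\bar x))\geq0\}\,.
$$
If $K_\pm$ are stars with $Q_\pm\subset\inte K_\pm$, then $Q\prec(K_+,K_-)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a slit.} Left translate the given point to $0$. Then $Q_\pm=Q\cap\{\pm z\geq0\}$ and $Q\cap\{z=0\}=D\times\{0\}$, where $D$ is a product of $2n$ intervals, each with $0$ in its interior. Let $\chi(x,y)$ be a sum of $2n$ smooth nonnegative convex functions, one of each coordinate, vanishing exactly on these intervals. Put
$$
\Sigma=\{(x,y,\tau x\cdot y)\mid\chi(x,y)\leq a\}\,,\qquad\La=\partial\Sigma\,.
$$
Choosing first $a>0$ and then $\tau>0$ small, we obtain by compactness
\begin{gather*}
\Sigma\subset\inte K_+\cap\inte K_-\,,\qquad Q\cap\{z=\tau x\cdot y\}\subset\Sigma\setminus\La\,,\\
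Q\cap\{\pm(z-\tau x\cdot y)\geq0\}\subset\inte K_\pm\,.
\end{gather*}

On $\{z=\tau x\cdot y\}$ we have $\th=\tau x\cdot dy-(1-\tau)y\cdot dx$. This is a primitive of $\sum dx_i\we dy_i$, with Liouville field $\tau x\cdot\partial_x+(1-\tau)y\cdot\partial_y$. For every $0<\tau<1$ this field is transverse to $\{\chi=a\}$, so $\La$ is a contact submanifold. Increase $\tau$ to $\frac12$, and then deform $\{\chi=a\}$ radially to the unit sphere. This is an isotopy from $\La$ to $\La_0$ through closed contact submanifolds. Any such isotopy is induced by an ambient contact isotopy, by Gray stability and the contact isotopy extension theorem \cite[Sections 2.2 and 2.6]{Geiges}. So there is a contactomorphism $\Psi$ of $S$ with $\Psi(\La_0)=\La$.

\emph{Step 2: a double cover.} We use a winding mapping, as in the theory of quasiregular mappings (cf.\ \cite{HH}). Let $W(Z_0,Z')$ be the radial projection to $S$ of $(Z_0^2/(\sqrt2|Z_0|),Z')$. Before the projection this preserves the form $\sum|Z_j|^2d\arg Z_j$, so $W$ is contact on $S\setminus\La_0$. In the coordinates $(\arg Z_0,Z'/|Z_0|)$ on $S\setminus\La_0\simeq S^1\times\C^n$, it is the double cover $(\vartheta,v)\mapsto(2\vartheta,\sqrt2v)$. It is Lipschitz for the Euclidean metric and is the identity on $\La_0$. Hence it takes horizontal curves to horizontal curves, and it is Lipschitz for the Carnot--Carath\'eodory metric.

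Let $\pi=\Psi W$. As $\pi_1(S\setminus\La)\simeq\mathbb Z$, the monodromy of the connected double cover $\pi$ is the mod $2$ intersection number with $\Sigma$. So $\pi$ has two sections $\psi_\pm$ over $S\setminus\Sigma$, and each continues into the other across $\Sigma\setminus\La$. There is therefore a smooth section $\psi_0$ near $Q$ which equals $\psi_\pm$ where $\pm(z-\tau x\cdot y)>0$. On $Q\cap\widehat K_\pm$ we have $\psi_0=\psi_\mp$. Thus $\psi_0(Q)$, $\psi_+(\widehat K_+)$ and $\psi_-(\widehat K_-)$ are pairwise disjoint.

By Lemma~\ref{lem_disc}, the germs of $\psi_0$ along $Q$ and of $\psi_\pm$ along $\widehat K_\pm$ extend to contactomorphisms of $S$. Take $F=\pi\psi_0$ and $\phi_\pm=\psi_0^{-1}\psi_\pm$.
\end{proof}

Lemma~\ref{lem_cut} does not cut in the $y$ directions. We get around this by interchanging $x$ and $y$ halfway through.

\begin{lemma}\label{lem_split}
For all small $\rho$ there are similarities $A_1,\ldots,A_J$ of ratio $\rho$ such that $B\prec(A_1B,\ldots,A_JB)$ and $J\leq C(n)\rho^{-\nu}$.
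\end{lemma}

\begin{proof}
Write $Q(a,b,h)=[-a,a]^n\times[-b,b]^n\times[-h,h]$. We claim that
\begin{equation}\label{eqn_grid}
Q(a,b,ab)\prec\big(\text{at most $C\rho^{-n-1}$ left translates of }Q(4\rho a,2b,\rho ab)\big)\,.
\end{equation}
We apply Lemma~\ref{lem_cut} repeatedly, taking for $K_\pm$ arbitrarily small enlargements of boxes containing $Q_\pm$. First take $\bar y=0$ and cut at heights spaced $\rho ab/2$ apart. This gives at most $C/\rho$ boxes with $|I_0|<\rho ab$. If such a box is cut with $\bar y=\frac b2e_i$, then
$$
Q_+\subset\{x_i\leq\bar x_i+2\rho a\}\,,\qquad Q_-\subset\{x_i\geq\bar x_i-2\rho a\}\,.
$$
Cutting from left to right at values $\bar x_i$ spaced $\rho a$ apart therefore splits it into at most $C/\rho$ boxes with $|I_i|<6\rho a$. Doing this for $i=1,\ldots,n$ proves \eqref{eqn_grid}.

In particular, $Q(1,1,1)$ splits into at most $C\rho^{-n-1}$ translates of $Q(4\rho,2,\rho)$. The automorphism $L(x,y,z)=(y,-x,z-x\cdot y)$ is a unitary rotation fixing $t$. It extends to $S$ and preserves the relation $\prec$. With $a=8n$ we have
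$$
L(Q(4\rho,2,\rho))\subset\inte Q(a,a\rho,a^2\rho)\,.
$$
By \eqref{eqn_grid}, the box on the right splits into at most $C\rho^{-n-1}$ translates of $\de_\rho Q(4a,2a,a^2)$. By transitivity, $Q(1,1,1)$ splits into at most $C\rho^{-2n-2}$ balls of radius $C\rho$. Since $B\subset\inte\de_2Q(1,1,1)$, the lemma follows after rescaling $\rho$.
\end{proof}

\subsection*{Folding}
Fix $\be\in(1-1/\nu,1)$. Call a mapping from $S$ or $\H_n$ to $\H_n$ {\bf tame} if it is locally in $C^\be\cap W^{1,\nu-1}$, and is locally Lipschitz outside a compact null set. Tameness is preserved by precomposition with contactomorphisms and by postcomposition with locally Lipschitz mappings.

\begin{lemma}\label{lem_fold}
There is a tame mapping $R:S\to\H_n$ which is the identity near $B$.
\end{lemma}

\begin{proof}
Take $A_i$ as in Lemma~\ref{lem_split}, with associated $F$ and $\phi_i$, and let $r=\rho^{1/\be}$. Since $r/\rho\to0$ as $\rho\to0$, we can fix $\rho$ so that $J\rho^{\nu-1}r<1$, and so that there are similarities $a_1,\ldots,a_J$ of ratio $r$ for which the balls $a_iB\subset\inte B$ are disjoint.

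The contactomorphisms $\iota\phi_iA_i\iota$ also map $B$ to disjoint subsets of $\inte B$. By Lemma~\ref{lem_disc} there is $\Psi$, compactly supported in $\inte B$, with $\Psi a_i=\iota\phi_iA_i\iota$ near $B$. The Lipschitz mapping $g_0=F\iota\Psi$ satisfies
$$
g_0=\iota\ \text{ near }\widehat B\,,\qquad g_0a_i=A_i\iota\ \text{ near }B\,,
$$
and takes the value $\infty$ only at the points $a_i(0)$.

For a word $I=i_1\ldots i_j$ let $a_I=a_{i_1}\cdots a_{i_j}$, and let $\mathcal C=\bigcap_j\bigcup_{|I|=j}a_IB$. This compact set is null, because $Jr^\nu<1$. Define $g:S\setminus\mathcal C\to\H_n$ recursively by
$$
g=g_0\ \text{ outside }\textstyle\bigcup_ia_iB\,,\qquad ga_i=A_ig\ \text{ on }B\setminus\mathcal C\,.
$$
The two prescriptions agree near $\partial(a_iB)$, so $g$ is locally Lipschitz. It is bounded, since the $A_i$ are contractions.

The set $\mathcal C$ has positive distance from the complement of $\bigcup_i\inte a_iB$. Hence there is $L$ such that $\dist(g(u),g(v))\leq L\dist(u,v)$ whenever $u,v\in B_2\setminus\mathcal C$ do not lie in a common ball $a_iB$. For general $u,v\in B_2\setminus\mathcal C$, let $j$ be the largest length of a word $I$ with $u,v\in a_IB$, and $j=0$ if there is none. Self-similarity gives
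$$
\dist(g(u),g(v))\leq L(\rho/r)^j\,\dist(u,v)\,.
$$
Since $\dist(u,v)\leq4r^j$ and $\rho/r=r^{\be-1}$, the mapping $g$ is $\be$-H\"older, and it extends over $\mathcal C$. Also \eqref{eqn_hajlasz} holds with $h(u)=L(\rho/r)^{j(u)}$, where $j(u)$ is the value of $j$ for the pair $(u,u)$, and
$$
\int_{B_2}h^{\nu-1}\leq C\sum_j(J\rho^{\nu-1}r)^j<\infty\,.
$$
So $g$ is tame, and we take $R=g\iota$.
\end{proof}

\begin{lemma}\label{lem_blocks}
There are tame mappings $b,c:\H_n\to\H_n$ such that:
\begin{enumerate}
\item $b=0$ outside $B_{1/2}$, and $b$ is a left translation on $B_{1/4}$;
\item $c=\id$ outside $B_{1/2}$, and $c$ is constant on some ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $T>0$, choose a smooth function $\chi$ equal to $1$ on $[-T,T]$ and to $0$ outside $[-2T,2T]$. In the coordinates $(x,y,t)$, where $\th=dt+\frac12(x\cdot dy-y\cdot dx)$, let
$$
P_T(x,y,t)=\Big(\chi(t)x,\ \chi(t)y,\ \int_0^t\chi^2\Big)\,.
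$$
Then $P_T^*\th=\chi(t)^2\th$, so $P_T$ is locally Lipschitz. It is the identity on $\{|t|\leq T\}$ and is constant on $\{t\geq2T\}$.

(1). For $T=1/16$, the mapping $P_TR$ is the identity on $B_{1/4}$ and is constant on the nonempty open set $O=\inte B\cap\{t>1/8\}$. By Lemma~\ref{lem_disc} there is a contactomorphism $\Psi$ which is the identity on $B_{1/4}$ and maps $\widehat B_{1/2}$ into $O$. Let $b$ be the appropriate left translate of $P_TR\Psi$.

(2). For large $r$, Lemma~\ref{lem_cut} gives $Q(1,1,1)\prec(B_r,B_{4r})$, with associated $F,\phi_1,\phi_2$. The mapping $F\phi_1$ is the identity near $\widehat B_r$. Near the disc $D=\phi_1^{-1}\phi_2(\widehat B_{4r})\subset\inte B_r$ it is a contact embedding, taking $D$ onto $\widehat B_{4r}$. On $D$, postcompose it with $\de_{4r}R\de_{1/(4r)}$. We get a tame mapping $c_0:\H_n\to\H_n$ which is the identity near $\widehat B_r$ and satisfies $c_0(\inte B_r)\supset\partial B_{4r}$.

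Let $T=r^2$. Then $P_T=\id$ near $B_r$, while $\partial B_{4r}$ meets $\{t>2T\}$. Replace $c_0$ by $P_Tc_0$ on $B_r$, and conjugate by a dilation to obtain $c$.
\end{proof}

\section{Optimality of the exponents}\label{sec_sharp}

In this section we prove Theorem~\ref{thm_sharp}(2). Fix $2\leq k\leq2n+1$ and a pair $(s,p)$ which is not $k$-admissible. Write $m=w_k$, $\ell=w_{k-1}$ and $\si=\ell/m$. If $s<1$, we may assume $\be>s$.

\subsection*{A nonvanishing pairing}

\begin{lemma}\label{lem_forms}
There are $\om\in\A^{k-1}\H_n$, $\eta\in\A^{N-k}\H_n$ and a contactomorphism $\Psi$, compactly supported in $\inte B_{1/4}$, such that $\ga=d\om$ and $\xi=d\eta$ are left invariant monomials of weights $m$ and $\nu-\ell$, and
$$
M_{\ga,\xi}(\Psi):=\int(\Psi^*\ga-\ga)\we\eta\neq0\,.
$$
\end{lemma}

\begin{proof}
Conjugating by a dilation, we only need $\Psi$ to have compact support. Integration by parts and a change of variables give $M_{\ga,\xi}(\Psi)=\pm M_{\xi,\ga}(\Psi^{-1})$. The degrees of $\ga$ and $\xi$ add up to $2n+2$, so it is enough to treat $1\leq k\leq n+1$.

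Let $X_i=\partial_{x_i}+y_i\partial_z$ and $Y_i=\partial_{y_i}$. The contact vector field with Hamiltonian $H\in C_c^\infty(\H_n)$ is
$$
V=H\partial_z+\sum_i\big((X_iH)Y_i-(Y_iH)X_i\big)\,,\qquad\operatorname{div}V=(n+1)\partial_zH\,.
$$
The derivative of $M_{\ga,\xi}(\Psi\circ\exp\tau V)$ at $\tau=0$ is $\pm\int i_V\Psi^*\ga\we\xi$. It suffices to make this nonzero.

If $k=n+1$, take $\ga=\th\we dy_1\we\dots\we dy_n$, $\xi=\th\we dx_1\we\dots\we dx_n$ and $\Psi=\id$. Both forms are closed, their primitives lie in $\A^n$, and the integral is $\pm\int H$.

If $k\leq n$, take
\begin{align*}
\ga&=dx_1\we\dots\we dx_{k-1}\we dy_k\,,\\
\xi&=\th\we dy_1\we\dots\we dy_n\we dx_k\we\dots\we dx_n\,.
\end{align*}
Replacing the last factor $dy_k$ or $dx_n$ by $\pm y_k$ or $\pm x_n$ gives primitives in $\A^*$. By Lemma~\ref{lem_disc} we can choose $\Psi$ equal to $(x,e^zy,e^z-1)$ near $0$. Let $H$ be supported there, and put $\lambda=e^zy_k$. Up to sign, the density of $i_V\Psi^*\ga\we\xi$ is
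$$
\Psi^*\ga(X_1,\ldots,X_{k-1},V)=V\lambda+\sum_{i<k}(Y_iH)\,y_i\lambda\,.
$$
Integrating by parts, the first term contributes $(n+1)\int H\lambda$, and each of the others contributes $-\int H\lambda$. The total is $(n+2-k)\int H\lambda$, which is nonzero for suitable $H$.
\end{proof}

Let $\T$ be the set of tame mappings $\H_n\to\H_n$ which vanish outside a compact subset of $\inte B$. For $f\in\T$ the distributions $f^*\om$ and $f^*\ga$ have compact support, since $k\geq2$. So we may define
$$
I(f)=\langle f^*\ga,\eta\rangle=(-1)^k\langle f^*\om,\xi\rangle\,.
$$
By Theorem~\ref{thm_rumin}(1),(2), we have $I(b\circ\Psi)-I(b)=M_{\ga,\xi}(\Psi)\neq0$. Replacing $b$ by $b\circ\Psi$ and $\eta$ by $-\eta$ if necessary, we obtain $b\in\T$, vanishing outside $B_{1/2}$, with $I(b)>0$.

For $B(u,\eps)\subset B$ and $a>0$, let $b_{u,\eps,a}(v)=\de_ab(\de_{1/\eps}(u^{-1}v))$. By naturality, and since $\ga$ and $\xi$ are left invariant and homogeneous,
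\begin{equation}\label{eqn_scaling}
I(b_{u,\eps,a})=a^m\eps^{\nu-\ell}I(b)\,,\qquad[b_{u,\eps,a}]_{s,p}=a\eps^{\nu/p-s}[b]_{s,p}\,.
\end{equation}

\subsection*{Superposition of scales}
The following lemma replaces the lacunary sums of \cite{BN}. Write $|f|_\infty=\sup\dist(f,0)$.

\begin{lemma}\label{lem_step}
Let $1\leq q\leq\infty$. There is $C$ such that for every $f\in\T$ and $\kappa>0$ there is $f'\in\T$ with $I(f')\geq I(f)+C^{-1}$, $|f'|_\infty\leq|f|_\infty+\kappa$, and
$$
[f']_{\si,q}^q\leq[f]_{\si,q}^q+C\ \text{ if }q<\infty\,,\qquad[f']_{\si,\infty}\leq\max\{[f]_{\si,\infty},C\}+\kappa\ \text{ if }q=\infty\,.
$$
\end{lemma}

\begin{proof}
Constants $C$ will not depend on $f$ or $\eps$; constants $C_f$ may depend on $f$. Choose a compact $K\subset\inte B$ with $|K|\geq|B|/2$ such that $f$ is Lipschitz near $K$. For small $\eps$, let $\{u_i\}$ be a maximal $3\eps$-separated subset of $K$. It has at least $C^{-1}\eps^{-\nu}$ points. On each ball $B(u_i,\eps)$ let $c_\eps$ be the conjugate of $c$ by $v\mapsto u_i\de_\eps v$, and let $c_\eps=\id$ elsewhere. These balls and their images lie where $f$ is Lipschitz, so $\tilde f=f\circ c_\eps\in\T$. With $\mu(u,v)=\min\{1,(\dist(u,v)/\eps)^\be\}$ we have
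$$
\dist(\tilde f(u),\tilde f(v))\leq\dist(f(u),f(v))+C_f\,\eps\,\mu(u,v)\,.
$$
Indeed, for $\dist(u,v)\geq\eps$ this follows from $\dist(\tilde f,f)\leq C_f\eps$, and otherwise from the H\"older continuity of $c$. As $\eps\to0$, the mappings $\tilde f$ converge uniformly to $f$ and stay bounded in $C^\be$. So $I(\tilde f)\to I(f)$ by Theorem~\ref{thm_rumin}(3).

The mapping $\tilde f$ is constant on balls $B(v_i,r_0\eps)\subset B(u_i,\eps)$, where $r_0$ depends only on $c$. Define
$$
f'=\tilde f(v_i)\cdot b_{v_i,r_0\eps,\eps^\si}\ \text{ on }B(v_i,r_0\eps)\,,\qquad f'=\tilde f\ \text{ elsewhere.}
$$
Then $f'\in\T$, and $f'\to f$ uniformly as $\eps\to0$. By locality, the left invariance of $\ga$, \eqref{eqn_scaling}, and $\si m=\ell$,
$$
I(f')-I(\tilde f)=\sum_i\eps^{\si m}(r_0\eps)^{\nu-\ell}I(b)\geq C^{-1}\,.
$$

For small $\eps$ we have $C_f\eps\leq\eps^\si$, and hence
$$
\frac{\dist(f'(u),f'(v))}{\dist(u,v)^\si}\leq\frac{\dist(f(u),f(v))}{\dist(u,v)^\si}+C\,\frac{\eps^\si\mu(u,v)}{\dist(u,v)^\si}\,.
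$$
The left side vanishes unless $u$ or $v$ is in $B$. Take $L^q$ norms over such pairs, for the measure $\dist(u,v)^{-\nu}du\,dv$. Since $0<\si<\be$, the second term on the right has norm at most $C$, and its norm over $\{\dist(u,v)\geq\sqrt\eps\}$ tends to $0$. Since $f\in C^\be$, the norm of the first term over $\{\dist(u,v)<\sqrt\eps\}$ tends to $0$. Estimating the two regions separately gives the seminorm bounds for small $\eps$.
\end{proof}

\begin{proposition}\label{prop_unbounded}
For every $\kappa>0$ there is $f\in\T$ with $|f|_\infty+[f]_{s,p}\leq\kappa$ and $I(f)\geq1/\kappa$.
\end{proposition}

\begin{proof}
Postcomposition with $\de_a$ multiplies $|f|_\infty+[f]_{s,p}$ by $a$, and $I(f)$ by $a^m$. So it suffices to show that $I(f)/(|f|_\infty+[f]_{s,p})^m$ is not bounded above. As $(s,p)$ is not $k$-admissible, one of the following cases occurs.

\emph{Case 1: $sp<\ell$.} Here $[b]_{s,p}<\infty$, because either $s<\be$, or $s=1$ and $p<\nu-1$. For small $\eps$ choose $J=\lfloor\eps^{sp-\nu}\rfloor$ disjoint balls $B(u_i,\eps)\subset B$. Let $f=b_{u_i,\eps,1}$ on these balls and $f=0$ elsewhere. Each increment of $f$ is bounded by the sum of the corresponding increments of at most two of the $b_{u_i,\eps,1}$. So by \eqref{eqn_scaling},
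$$
[f]_{s,p}^p\leq CJ\eps^{\nu-sp}\leq C\,,\qquad I(f)=J\eps^{\nu-\ell}I(b)\longrightarrow\infty\,.
$$

\emph{Case 2: $s=\si$ and $p>m$.} Start from $f=0$ and apply Lemma~\ref{lem_step} $J$ times, with $q=p$ and $\kappa=1/J$. We obtain $f$ with $|f|_\infty\leq1$, $[f]_{\si,p}\leq CJ^{1/p}$ and $I(f)\geq J/C$. The ratio is at least $C^{-1}J^{1-m/p}$, which tends to $\infty$.

\emph{Case 3: $s<\si$.} On $\T$ we have $[f]_{s,p}\leq C(|f|_\infty+[f]_{\si,\infty})$. So this follows from Case 2 with $p=\infty$.
\end{proof}

In particular, outside the admissible range pullback is discontinuous at the constant mapping, even along tame mappings.

\begin{proof}[Proof of Theorem~\ref{thm_sharp}(2)]
Choose similarities $a_j$ such that the balls $a_jB_2\subset B\setminus\{0\}$ are disjoint and converge to $\{0\}$. Let $\eta_0\in\calr_c^{N-k}(\inte B_2)$ agree with the class of $\eta$ on $B$, and put $\eta_j=(a_j^{-1})^*\eta_0$. By Proposition~\ref{prop_unbounded} there are $f_j\in\T$ with
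$$
|f_j|_\infty+[f_j\circ a_j^{-1}]_{s,p}\leq2^{-j}\,,\qquad I(f_j)\geq j\,\|\eta_j\|_{C^j}\,.
$$
Let $f=f_j\circ a_j^{-1}$ on $a_jB$, and $f=0$ elsewhere. Then $f$ is bounded and continuous, and it is locally in $C^\be\cap W^{1,\nu-1}$ away from $0$. Its increments are bounded by the sum of those of the $f_j\circ a_j^{-1}$, so $f\in W^{s,p}$.

On $\H_n\setminus\{0\}$ we have $\langle f^*d\om,\eta_j\rangle=I(f_j)\geq j\|\eta_j\|_{C^j}$. A distribution on $\H_n$ has finite order on $B$, so $f^*d\om$ has no extension to $\H_n$. If $f^*\om$ had an extension, its differential would extend $f^*d\om$. Hence $f^*\om$ has none either.
\end{proof}

\end{document}
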